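\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}

\def\QQ{{\mathbb{Q}}}
\def\CC{{\mathbb{C}}}
\def\ZZ{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\def\HH{\mathcal{H}}
\def\VV{\mathcal{V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Intermediate coverings and decomposable Jacobians]{Intermediate coverings decompose Jacobian varieties completely in only finitely many genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

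\begin{abstract}
If a finite group $G$ acts on a curve $X$, then the representations of $G$ decompose the Jacobian variety of every intermediate cover $X/H$. Paulhus and Rojas used this to find completely decomposable Jacobians in many new genera, and suggested that it might answer the questions of Ekedahl and Serre. We prove that it cannot. If $X/H$ has genus $g$, then the decomposition has $o(g)$ nonzero factors, uniformly in $X$, $G$ and $H$. In particular, the factors are all elliptic, or all of bounded dimension, in only finitely many genera. Nothing is assumed about the degree of $X/H\to X/G$, which is not bounded in terms of $g$. The proof does not use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

We say that a complex abelian variety is {\it completely decomposable} when all of its simple isogeny factors are elliptic curves. Two questions of Ekedahl and Serre \cite{es} concern Jacobians with this property.

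\begin{question} Does every genus contain a curve whose Jacobian is completely decomposable?
\end{question}

\begin{question} Is there an upper bound for the genus of such a curve?
\end{question}

The examples in \cite{es} reach genus $1297$. Many of the gaps in that list have been filled, notably in \cite{pr} and \cite{ps}, and Auffarth \cite{auf} recently found a modular curve of genus $1777$ with completely decomposable Jacobian. In the other direction, the genus is bounded when the curve and the decomposition are defined over a fixed finite field \cite{serre}, \cite{ehr}, and there are partial results over number fields \cite{clz}. A recent preprint of Chen \cite{chen} excludes positive dimensional special subvarieties of Jacobians in genus at least $1000$, and so settles the related \cite[Question 6.6]{mo} in that range.

The most general known source of decompositions is group theory. An action of a finite group $G$ on a curve $X$ gives the group algebra decomposition of $JX$ \cite{lr}. For a subgroup $H$, with quotient curve $X_H$, Carocca and Rodr\'iguez \cite[Proposition 5.2]{cr} deduce an isogeny
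\begin{equation}\label{eq:dec}
JX_H\sim \prod_W B_W^{\,n_W}.
\end{equation}
Here $W$ runs through the rational irreducible representations of $G$, $B_W$ is the factor of $JX$ attached to $W$, and $n_W$ is the multiplicity of $W$ in $\QQ[G/H]$. This is the finest decomposition given by the double coset algebra of $(G,H)$, whose action on Jacobians was studied by Ellenberg \cite{ell}. It accounts for the Prym varieties of subcovers and for the relations of Kani and Rosen \cite{kr}. By passing to the Galois closure, it applies to every nonconstant map between two curves.

Paulhus and Rojas \cite{pr} observed that the factors in \eqref{eq:dec} can all be elliptic even when those of $JX$ are not, and most of their new genera come from intermediate covers. They proposed that this technique might give a positive answer to Question 1, and that reaching arbitrarily large genus might only require a good choice of action. Our main result rules out both possibilities.

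\begin{main}
For every $\eps>0$ there is a number $g(\eps)$ with the following property. Let a finite group $G$ act on a curve $X$, and let $H$ be any subgroup such that $X_H$ has genus $g\ge g(\eps)$. Then \eqref{eq:dec} has fewer than $\eps g$ nonzero factors, counted with multiplicity.

In particular, for each $d$ there are only finitely many genera in which all the factors occurring in \eqref{eq:dec} can have dimension at most $d$.
\end{main}

Thus in large genus the elliptic factors of \eqref{eq:dec} make up only a vanishing proportion of the Jacobian. The theorem does not settle Questions 1 and 2 themselves, because a factor $B_W$ may split for reasons unrelated to $G$. We return to this in Section \ref{S:complications}.

When $H$ is trivial, Hurwitz's bound gives $[G:H]\le 84(g-1)$, and a short count suffices (Proposition \ref{P:proportional}). For general $H$ there is no such bound, and this is the difficulty of the problem. The map $X_H\to X_G$ may pass through an arbitrarily long tower of curves of genus $0$ and $1$, and each step could split off another factor. Covers whose genus is small compared with their degree are usually studied through the classification of finite simple groups, as in \cite{gt} and \cite{nz}, and the available descriptions concern a single indecomposable step. We treat the whole tower at once, by applying Castelnuovo's inequality to curves which parametrize tuples of points in a fiber.

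Three earlier ideas enter the proof. From Neftin and Zieve \cite{nz} we take the principle that Castelnuovo's inequality forces a cover with small correspondences to be ramified almost like a Galois cover. Lemma \ref{L:positivity} is a form of the inequality behind Mumford's gap principle \cite{mum}. The shortest path argument in Proposition \ref{P:uniform} is that of Babai \cite{babai}.

Section \ref{S:techniques} sets up the algebra and the estimates on ramification. The theorem is proved in Section \ref{S:results}, where the main step is Proposition \ref{P:tower}. Consequences and examples are in Section \ref{S:examples}.

\section{Techniques}\label{S:techniques}

A curve is a connected compact Riemann surface. We fix a finite group $G$ of automorphisms of a curve $X$ and a subgroup $H$, and we assume that $Y=X_H$ has genus $g\ge2$. Put $\Omega=G/H$ and $n=|\Omega|$. Let $g_0$ be the genus of $X_G$, and let $\sigma_i\in G$ be local monodromies at the branch points of $X\to X_G$. The {\it genus} of a transitive $G$-set $G/K$ is the genus of $X_K$. Stabilizers are written as subscripts.

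For $H\le K\le G$ we put $\deg K=[K:H]$. The pair $(K,H)$ gives a decomposition of the same Jacobian $JY$, and everything we define for $G$ applies to $K$. The fibers of $\Omega\to G/K$ are the {\it blocks} of $K$. We write $A\ll B$ or $B\gg A$ if $A\le CB$ for a positive constant $C$, which is absolute unless we say otherwise.

\subsection{The decomposition of an intermediate cover}\label{S:algebra}

For a representation $V$ of $G$ over $\QQ$ or $\CC$, put $h(V)=\dim (V\otimes H^1(X,\QQ))^G$, and call $V$ {\it positive} if $h(V)>0$. The formula for the character of $H^1(X,\QQ)$, recalled in \cite[Section 2.1]{pr}, gives
\begin{equation}\label{eq:h}
h(V)=2\dim V^G+(2g_0-2)\dim V+\sum_i\bigl(\dim V-\dim V^{\sigma_i}\bigr).
\end{equation}
The function $h$ is additive and is unchanged by induction from a subgroup. In \eqref{eq:dec} we have $\dim B_W=h(W)/2$. So the number of nonzero factors in \eqref{eq:dec} is the number of positive summands in a decomposition of $\QQ^\Omega$ into irreducibles. We denote this number by $\rho(G)$.

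From now on $V$ denotes a complex irreducible representation of $G$, and $U$ one of a subgroup containing $H$. Put $m_V=\dim V^H$. Let $V_\QQ$ be the rational irreducible representation whose complexification contains $V$, and put $w(V)=\dim V_\QQ/\dim V$. Then
\[
\rho(G)=\sum_{V\text{ positive}}\frac{m_V}{w(V)},\qquad \sum_V m_Vh(V)=2g.
\]
It follows that
\begin{equation}\label{eq:small}
\rho(G)\ge\eps g\quad\Longrightarrow\quad \sum_{V\text{ positive},\ w(V)\le4/\eps}m_V\ \ge\ \eps g/2 .
\end{equation}

An {\it orbital} is an orbit $Z$ of $G$ on $\Omega\times\Omega$. Put $Z(y)=\{z:(z,y)\in Z\}$, and call $r_Z=|Z(y)|$ the {\it valency} of $Z$. The adjacency matrices $T_Z$ form a basis of the Hecke algebra $\HH(G)=\End_G(\CC^\Omega)$ and of its rational form $\HH_\QQ(G)$. This basis is orthogonal for the Hilbert--Schmidt inner product, and $\|T_Z\|^2=nr_Z$. The orbitals of $K$ correspond to the orbitals of $G$ which join points in a common block of $K$, and so $\HH(K)\subset\HH(G)$. A set of orbitals {\it generates} $K$ if the connected components of the graph they form are the blocks of $K$.

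Let $e_V$ be the projection of $\CC^\Omega$ onto its $V$-isotypical part, and put
\[
P_V(Z)=\|e_VT_Z\|^2/\|T_Z\|^2 .
\]
Then $\sum_VP_V(Z)=1$ and $\sum_ZP_V(Z)=\dim e_V\HH(G)=m_V^2$. If $S$ runs through an orthonormal basis of $e_V\HH(G)$, for instance the normalized matrix units, then
\begin{equation}\label{eq:units}
\sum_S|S(z,y)|^2=\frac{P_V(Z)}{nr_Z}\quad\text{for }(z,y)\in Z,\qquad \sum_SS^*S=\frac{m_V}{\dim V}\,e_V .
\end{equation}

Our first lemma gives three ways to replace $G$ by a smaller group without losing too many factors.

\begin{lem}\label{L:change}
Let $H\le K\le G$.
\begin{enumerate}
\item[(a)] $\rho(G)\le[G:K]\,\rho(K)$.
\item[(b)] $\rho(G)\le\rho(K)+2\bigl(\dim\HH(G)-\dim\HH(K)\bigr)$.
\item[(c)] Let $c,w_0>0$, and let $\VV$ be a set of positive $V$ such that $w(V)\le w_0$ and such that the sum of $P_V(Z)$ over the orbitals of $K$ is at least $c\,m_V^2$. Then $\rho(K)\ge\frac{c^2}{4w_0}\sum_{V\in\VV}m_V$.
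\end{enumerate}
\end{lem}

\begin{proof}
Write $1=\sum p_j$ with orthogonal primitive idempotents $p_j\in\HH_\QQ(K)$. Each $p_j\QQ^\Omega$ is induced from a rational irreducible representation of $K$, and exactly $\rho(K)$ of them are positive. Let $l_j$ be the length of the $G$-module $p_j\QQ^\Omega$. Each of its summands contains the inducing representation, so $l_j\le[G:K]$. This proves (a).

If $l_j\ge2$, then $p_j\HH_\QQ(G)p_j$ has dimension at least $l_j$ over $\QQ$, and at least $2$ over the division algebra $p_j\HH_\QQ(K)p_j$. The dimensions of these two algebras over $\QQ$ therefore differ by at least $l_j/2$. Summing over $j$ proves (b).

For (c), let $x_{UV}$ be the proportion of the dimension of $\Ind_K^GU$ which is $V$-isotypical, so that $\sum_Vx_{UV}=1$. The sum of $\|e_VS\|^2$ over an orthonormal basis $S$ of $\HH(K)$ does not depend on the basis. Comparing orbitals with matrix units, we get
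\[
\sum_Um_U^2\,x_{UV}\ge c\,m_V^2\qquad(V\in\VV).
\]
Call $U$ {\it major} for $V$ if it occurs in $V|_K$ and $m_U\ge cm_V/2$. The $m_U$ with $U$ occurring in $V|_K$ add up to at most $m_V$. Hence the sum of $m_Ux_{UV}$ over the major $U$ is at least $cm_V/2$. We may assume $m_V>0$. A major $U$ is positive, since $h(U)\ge h(V)$. It also has $w(U)\le2w_0/c$, since
\[
w(U)m_U=\dim U_\QQ^H\le\dim V_\QQ^H=w(V)m_V .
\]
Now sum over $V\in\VV$.
\end{proof}

Let $\delta_y$, $y\in\Omega$, be the standard basis of $\CC^\Omega$. Then $\|e_V\delta_y\|^2=m_V\dim V/n$. When $m_V>0$, let $u_V(y)$ be the unit vector $e_V\delta_y/\|e_V\delta_y\|$.

\begin{lem}\label{L:positivity}
For every nonempty $\Sigma\subset\Omega$ we have
\begin{align}
\sum_Vm_Vh(V)\,\Bigl\|\frac1{|\Sigma|}\sum_{y\in \Sigma}u_V(y)\Bigr\|^2&\le2+\frac{2g}{|\Sigma|},\label{eq:pos1}\\
\sum_V\frac{m_V^2\,h(V)}{\dim V}&\le2+\frac{2g}{n}\dim\HH(G).\label{eq:pos2}
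\end{align}
\end{lem}

\begin{proof}
Consider the matrix $\Phi=\sum_V\frac{h(V)}{\dim V}e_V$. It is $G$-invariant and has trace $2g$, so its diagonal entries are $2g/n$. By \eqref{eq:h},
\[
\Phi=\tfrac2nJ+(2g_0-2)I+\sum_i(I-\Pi_i),
\]
where all entries of $J$ are $1$, and $\Pi_i$ is the average of the permutation matrices of the conjugates of the elements of $\langle\sigma_i\rangle$. Hence the off-diagonal entries of $\Phi$ are at most $2/n$. Evaluating the quadratic form $\Phi$ on the indicator function of $\Sigma$ gives \eqref{eq:pos1}.

The matrix $T_ZT_Z^*$ has nonnegative entries, with diagonal entries $r_Z$ and row sums $r_Z^2$. Therefore
\[
\sum_V\frac{h(V)}{\dim V}P_V(Z)=\frac{\tr(\Phi T_ZT_Z^*)}{nr_Z}\le\frac{2g+2r_Z}{n}.
\]
Summing over $Z$ gives \eqref{eq:pos2}.
\end{proof}

\subsection{Ramification along correspondences}\label{S:ramification}

A {\it test element} is an element $\sigma_i^j$ with $1\le j\le200$. In all probabilities, $\tau$ is a uniformly chosen element of $G$ unless another group is named. The {\it total ramification} of a map of curves is the degree of its ramification divisor.

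We use Castelnuovo's inequality \cite[Theorem 3.11.3]{sti}: if a curve maps birationally onto its image in a product of curves of genera $g_1$ and $g_2$, with projections of degrees $r_1$ and $r_2$, then its genus is at most $r_1g_1+r_2g_2+(r_1-1)(r_2-1)$. It matters below that $g_1$ does not appear in the next estimate.

\begin{lem}\label{L:cast}
Let $\Omega_1$ and $\Omega_2$ be transitive $G$-sets, and let $g_2$ be the genus of $\Omega_2$. Let $x_1\in\Omega_1$, $x_2\in\Omega_2$ and $r=|G_{x_1}x_2|$. For every test element $\sigma$,
\[
\Prob(\sigma\text{ fixes }\tau x_1\text{ and moves }\tau x_2)\le800\,(g_2+r)/|\Omega_2| .
\]
\end{lem}

\begin{proof}
The orbit $Z$ of $(x_1,x_2)$ defines a curve of degree $r$ over the first curve and degree $r_2=|Z|/|\Omega_2|$ over the second. Its function field is the compositum of theirs. By Castelnuovo's inequality and the Riemann--Hurwitz formula, the first projection has total ramification at most $2r_2(g_2+r-1)$.

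Let $\sigma=\sigma_i^j$. Consider a pair in $Z$ whose first entry is fixed by $\sigma$ and whose second is not. If the $\sigma_i$-cycles of the pair and of its first entry have lengths $l$ and $e$, then $e\le200$ and $l\ge2e$. This cycle of $l$ pairs contributes $l/e-1\ge l/400$ to the total ramification. So there are at most $800r_2(g_2+r)$ such pairs.
\end{proof}

\begin{lem}\label{L:fiber}
Let $\Omega_1\to\Omega_2$ be a map of transitive $G$-sets with fibers of size $b$, and let $g_1$ be the genus of $\Omega_1$. A test element moves at most $800(g_1+b)$ points lying in fibers which it preserves. The same bound holds for the sum of these numbers over test elements belonging to distinct branch points.
\end{lem}

\begin{proof}
The corresponding map of curves has total ramification at most $2(g_1+b)$. Count cycles as in the previous proof.
\end{proof}

For a test element $\sigma$ and $y,z\in\Omega$, define
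\[
d_\sigma(y,z)=n\Prob(\sigma\text{ fixes }\tau y\text{ and moves }\tau z).
\]
This is $n/2$ times the probability that $\sigma$ fixes exactly one of $\tau y$ and $\tau z$, so it is a $G$-invariant pseudometric. By Lemma \ref{L:cast},
\begin{equation}\label{eq:d}
d_\sigma(y,z)\le800(g+r_Z)\qquad\text{for }(z,y)\in Z.
\end{equation}
This definition and the next lemma apply to any transitive $G$-set, with its own size and genus in place of $n$ and $g$.

\begin{lem}\label{L:iso}
Let $F$ be either the set of points fixed by a test element $\sigma$ or the set of points it moves, and suppose that $F$ is not empty.
\begin{enumerate}
\item[(a)] For each $y$, at most $4|F|/3$ points $z$ satisfy $d_\sigma(y,z)\le|F|/4$.
\item[(b)] Let $\delta>0$. If more than $4|F|/3$ points can be reached from $y$ by chains whose steps have $d_\sigma$-length at most $\delta$, then $|F|\ll g+\delta$.
\end{enumerate}
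\end{lem}

\begin{proof}
The numbers $|F|-d_\sigma(y,z)=n\Prob(\tau y,\tau z\in F)$ are nonnegative, and their sum over $z$ is $|F|^2$. This gives (a).

In (b), some chain leaves the ball in (a). Along it, $d_\sigma(y,\cdot)$ takes at least $|F|/(8\delta)-1$ different values between $|F|/8$ and $|F|/4$. These belong to different orbitals, each of valency at least $|F|/6400-g$ by \eqref{eq:d}. By (a) the valencies add up to at most $4|F|/3$, and the bound follows.
\end{proof}

\begin{defn}
We say that $G$ is {\it $s$-uniform} if there are $\nu_i\in\{1,\dots,200\}\cup\{\infty\}$ such that
\begin{equation}\label{eq:sig}
2g_0-2+\sum_i(1-1/\nu_i)\le0,
\end{equation}
and such that, for each finite $\nu_i$, the test element $\gamma_i=\sigma_i^{\nu_i}$ moves at most $s$ points of $\Omega$. We call the conjugates of the $\gamma_i^{\pm1}$ {\it defects}, and we write $N$ for the normal subgroup which they generate.
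\end{defn}

In this situation $G/N$ is a quotient of the orbifold group of signature $[g_0;(\nu_i)]$. By \eqref{eq:sig}, that group is cyclic or dihedral (possibly infinite), $A_4$, $S_4$, $A_5$, or an orientation preserving plane crystallographic group. We record two consequences, the second by the Riemann--Hurwitz formula.
\begin{enumerate}
\item[(U1)] There is a normal subgroup $A\supset N$ of $G$, of index at most $60$, such that $A/N$ is abelian and generated by two elements.
\item[(U2)] The curve $X_N$ has genus at most $1$. Hence the sum of $m_Vh(V)$ over the $V$ on which $N$ acts trivially is at most $2$.
\end{enumerate}

\begin{lem}\label{L:uniform}
Suppose that every test element either moves at most $s$ points or fixes at most $s$ points of $\Omega$. If $n\ge10^6(s+g)$, then $G$ is $s$-uniform.
\end{lem}

\begin{proof}
Let $\nu_i$ be the least $j\le200$ such that $\sigma_i^j$ moves at most $s$ points, and let $\nu_i=\infty$ if there is none. The number $c_i$ of cycles of $\sigma_i$ is then at most $n/\min(\nu_i,200)+200s$. The Riemann--Hurwitz formula reads
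\[
2g_0-2+\sum_i(1-c_i/n)=(2g-2)/n<2\cdot10^{-6}.
\]
So at most four of the $\nu_i$ exceed $1$, and the left side of \eqref{eq:sig} is at most $2\cdot10^{-6}+4(1/200+2\cdot10^{-4})<1/42$. As in the proof of Hurwitz's bound, a positive value of that expression is at least $1/42$.
\end{proof}

\begin{cor}\label{C:generated}
If $G$ is generated by orbitals of valency at most $t$, then either $n\ll g+t$, or $G$ is $s$-uniform with $s\ll g+t$.
\end{cor}

\begin{proof}
For each test element, apply \eqref{eq:d} and Lemma \ref{L:iso}(b) to the smaller of its two sets $F$. Then apply Lemma \ref{L:uniform}.
\end{proof}

\section{Results}\label{S:results}

Suppose that $\rho(G)\ge\eps g$ with $g$ large. We will replace $G$ by a subgroup a bounded number of times, each time keeping a positive proportion of the factors, until $\deg G\ll g$. A direct count then gives a contradiction. Sections \ref{S:lowdim} and \ref{S:tower} remove a tower of arbitrary length in a single step. Section \ref{S:uniform} handles the uniform groups which this produces.

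\subsection{Representations of small dimension}\label{S:lowdim}

\begin{prop}\label{P:lowdim}
Given $D\ge1$ and $\eta>0$, there is $C_0\ge1$ such that if $g\ge C_0$ and $n\ge C_0g$, then
\[
\sum_{\dim V\le D}m_Vh(V)\le\eta g .
\]
\end{prop}

\begin{proof}
Implied constants may depend on $D$ and $\eta$. Suppose that the inequality fails. For large $g$, \eqref{eq:pos2} shows that there are $\gg n$ orbitals. Their valencies add up to $n$, so at least half of them have valency $\ll1$. These generate a subgroup $K$ with $\deg K\gg n$. If $C_0$ is large, Corollary \ref{C:generated} shows that $K$ is $s$-uniform with $s\ll g$, and hence with $s<(\deg K)/D$.

Let $U\subset\CC^{K/H}$ be irreducible of dimension at most $D$. The orthogonal projection onto $U$ has constant diagonal, so $|f(y)|^2\le D\|f\|^2/\deg K$ for all $f\in U$. Thus no nonzero $f\in U$ is supported on $s$ points. If $\beta$ is a defect of $K$, then the vectors of $(\beta-1)U$ are supported on at most $s$ points, so $\beta$ acts trivially on $U$. By (U2), $\sum_{\dim U\le D}m_Uh(U)\le2$.

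A representation $V$ of dimension at most $D$ can occur in $\Ind_K^GU$ only if $\dim U\le D$. So the sum in the statement is at most $2$ as well, a contradiction.
\end{proof}

\subsection{Shortening the tower}\label{S:tower}

Let a finite group $K$ act transitively on a set $B$. Given $D$, the {\it large part} of $\CC^B$ is the sum of its irreducible subrepresentations of dimension greater than $D$.

\begin{lem}\label{L:tuples}
For every $0<\alpha<1$ there are $D\ge60$ and $k_0$ with the following property. If a subgroup $L\le K$ fixes a nonzero vector in the large part of $\CC^B$, then some tuple $x\in B^{k_0}$ satisfies $|Lx|\le\alpha|Kx|$.
\end{lem}

\begin{proof}
If $L$ has an orbit of size at most $\alpha|B|$, use a constant tuple. Otherwise let $f$ be the fixed vector. Use the inner product given by averaging over $B$, and assume $\|f\|=1$. Since $f$ is constant on $L$-orbits, $|f|^2\le1/\alpha$ everywhere.

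By Schur orthogonality, the mean of $|\langle f\circ\tau,f\rangle|^2$ over $\tau\in K$ is at most $1/D$. So $\|f\circ\tau-f\|^2\ge1$ for all but a proportion $4/D$ of the $\tau$. For such $\tau$, the functions $f\circ\tau$ and $f$ differ on a proportion at least $\alpha/4$ of $B$. Hence, for random $x\in B^{k_0}$ and $\tau\in K$, the probability that $f$ takes the same values on $x$ and $\tau x$, entry by entry, is at most $4/D+(1-\alpha/4)^{k_0}$. Choose $D$ and $k_0$ so that this is at most $\alpha$. The values do agree when $\tau x\in Lx$, so $|Lx|/|Kx|$ has mean at most $\alpha$.
\end{proof}

\begin{prop}\label{P:tower}
There is an absolute constant $D$ with the following property. Let $H\le K\le G$ with $b=\deg K\ge g$. Then there is a group $G_1$ between $K$ and $G$ such that
\begin{equation}\label{eq:lossless}
\rho(G)\le\rho(G_1)+\sum_{\dim U\le D}m_Uh(U),
\end{equation}
where $U$ runs through the irreducible representations of $K$, and such that either $\deg G_1\ll b$, or $G_1$ is $s$-uniform with $s\ll b$.
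\end{prop}

\begin{proof}
Let $\alpha$ be a sufficiently small absolute constant. Take $D$ and $k_0$ from Lemma \ref{L:tuples}, and put $k=k_0+1$. Within this proof the implied constants do not depend on $\alpha$ or $k$, and blocks are blocks of $K$.

\smallskip
{\it Step 1: the group $G_1$.}
Say that a block $B$ is {\it linked} to a point $z\notin B$, and to the block of $z$, if $G_B\cap G_z$ fixes a nonzero vector in the large part of $\CC^B$ for $G_B$. Joining linked blocks gives a $G$-invariant equivalence relation on $\Omega$. Let $G_1\supset K$ be the corresponding group.

Let $q\in\HH_\QQ(K)$ be the operator which projects each $\CC^B$ onto its large part. It is rational because Galois conjugation preserves dimensions. The restriction to $B$ of the column $z$ of $T_Z$ is fixed by $G_B\cap G_z$. Hence $qT_Z=0$ unless $Z$ is an orbital of $G_1$, and so $q\HH_\QQ(G)q=q\HH_\QQ(G_1)q$. A decomposition of $q$ into primitive idempotents of $\HH_\QQ(G_1)$ therefore remains primitive in $\HH_\QQ(G)$. Thus $q\QQ^\Omega$ has at most $\rho(G_1)$ positive summands. The module $(1-q)\QQ^\Omega$ has at most $h((1-q)\QQ^\Omega)$ of them, and this is the sum in \eqref{eq:lossless}.

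It remains to prove the last assertion, for which we may assume that $G=G_1\ne K$. Let $\bar\Omega=G/K$ be the set of blocks, and let $m=n/b$ be its size. Since $b\ge g$, its genus is at most $1$. We write $\bar d_\sigma$ for the pseudometrics on $\bar\Omega$.

\smallskip
{\it Step 2: $G$ is uniform.}
Let $B$ be linked to $z\in B'$, and put $L=G_B\cap G_z$. Choose $x\in B^k$ with $|Lx|\le\alpha|G_Bx|$. Appending an entry to a tuple preserves this inequality, so by Lemma \ref{L:tuples} the last entry of $x$ may be chosen freely. The $G$-set $\Omega'=Gx$ maps to $\bar\Omega$, with fibers of size $b'=|G_Bx|$. For $x'\in\Omega'$ put
\[
R(x')=\{\tau z:\tau\in G,\ \tau x=x'\}\subset\Omega .
\]
These sets all have the same size $r$, and $R(\tau x')=\tau R(x')$. We need three facts.
\begin{enumerate}
\item[(i)] A point of $\Omega$ lies in $R(x')$ for at most $\alpha b'$ of the tuples $x'$ in any one fiber.
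\item[(ii)] A test element moves $\ll kb'$ tuples lying in fibers which it preserves.
\item[(iii)] The genus of $\Omega'$ is $\ll kb'$.
\end{enumerate}
Fact (i) holds because the tuples $x'$ over $B$ with $z\in R(x')$ form the set $Lx$. For (ii), note that a moved tuple has a moved entry, and that each entry of a random element of $\Omega'$ is uniformly distributed in $\Omega$. Now apply Lemma \ref{L:fiber} to $\Omega\to\bar\Omega$. In the same way, an element of $G_B$ which moves $a$ points of $B$ moves at most $kab'/b$ tuples over $B$. A local monodromy which moves $a$ points contributes between $a/2$ and $a$ to the total ramification. Since $Y\to X_K$ has total ramification at most $4b$, the cover of $X_K$ given by $\Omega'$ has total ramification at most $8kb'$. This proves (iii).

Let $\bar r$ be the largest value of $|G_BB'|$ over all linked pairs. By (i), $r\le\alpha\bar rb$. If $\sigma$ fixes $\tau B$ and moves $\tau B'$, then either it fixes $\tau B$ and moves $\tau x$, or it fixes $\tau x$ and moves $\tau z$. So (ii) and Lemma \ref{L:cast} give
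\begin{equation}\label{eq:link}
\bar d_\sigma(B,B')\ll k+(g+r)/b\ll k+\alpha\bar r
\end{equation}
for every test element $\sigma$ and every linked pair.

The linked pairs connect $\bar\Omega$. By Lemma \ref{L:iso}(b), each test element either fixes or moves $\ll k+\alpha\bar r$ blocks. By Lemma \ref{L:fiber}, it then fixes or moves $\ll(k+\alpha\bar r)b$ points of $\Omega$. We apply Lemma \ref{L:uniform}. If its hypothesis on $n$ fails, then $m\ll k+\alpha\bar r\le k+\alpha m$, so $m\ll k$ and we are done. Otherwise $G$ is $s$-uniform with $s\ll(k+\alpha\bar r)b$.

Let $\gamma$ be one of the $\gamma_i$ which moves the largest number of blocks, and let $\ell$ be that number. By Lemma \ref{L:fiber}, every defect moves $\ll(\ell+1)b$ points. So we are done if $\ell<k/\alpha$. We assume from now on that
\begin{equation}\label{eq:assume}
k\le\alpha\ell,
\end{equation}
and we derive a contradiction.

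\smallskip
{\it Step 3: the orbits of $N$ are long.}
Fix a linked pair as above with $|G_BB'|=\bar r$. Since $\ell\ll k+\alpha\bar r$, \eqref{eq:assume} gives $\bar r>2\ell$. Lemma \ref{L:iso}(a) then shows that
\begin{equation}\label{eq:far}
\bar d_\gamma(B,B')>\ell/4 .
\end{equation}

Put $N_B=N\cap G_B$. By (U1), the irreducible representations of $G_B/N_B$ have dimension at most $60\le D$. The $L$-fixed vector in the large part of $\CC^B$ is therefore not fixed by $N_B$. So some orbit of $N_B$ on $B$ meets two orbits of $L$, and there is $y\in B$ with $|Ly\cap N_By|\le|N_By|/2$. We take this $y$ as the last entry of $x$. Then
\begin{equation}\label{eq:half}
|Lx\cap N_Bx|\le|N_Bx|/2 .
\end{equation}

Let $m_N$ be the size of the orbits of $N$ on $\bar\Omega$, and put $\iota=b'/|N_Bx|$. We repeat the argument for \eqref{eq:link}, now applying Lemma \ref{L:cast} with $x_1=(x,Nz)$ and $x_2=z$. Since $\gamma$ preserves every orbit of $N$, it fixes $\tau x_1$ whenever it fixes $\tau x$. Also $G_{x_1}z\subset R(x)\cap Nz$. Hence $\bar d_\gamma(B,B')\ll k+|R(x)\cap Nz|/b$. By \eqref{eq:assume} and \eqref{eq:far},
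\begin{equation}\label{eq:r}
\ell b\ll|R(x)\cap Nz|\le r .
\end{equation}
The size of $R(x')\cap Nz$ is the same for all $x'\in N_Bx$. So (i) gives
\[
|R(x)\cap Nz|\le\alpha\iota\,|Nz|\le\alpha\iota\,m_Nb,
\]
and therefore $\ell\ll\alpha\iota\,m_N$.

On the other hand, $\gamma$ moves at least $\ell b'$ points of $\Omega'$. It preserves all fibers of $\Omega'\to\Omega'/N$, and these have size $m_Nb'/\iota$. By Lemma \ref{L:fiber} and (iii), $\ell\ll k+m_N/\iota$, and so $\ell\ll m_N/\iota$. Multiplying the two estimates gives $\ell^2\ll\alpha m_N^2$. In particular
\begin{equation}\label{eq:long}
m_N>2\ell .
\end{equation}

\smallskip
{\it Step 4: a graph of small degree.}
Put $T=\sqrt\alpha\,\ell b$. By \eqref{eq:r} we have $r\ge8T$. The formula $\lambda(x',x'')=|R(x')\setminus R(x'')|$ defines a $G$-invariant pseudometric on $\Omega'$. Call two tuples {\it neighbors} if their distance is at most $T$, and let $\Delta$ be the number of neighbors of a tuple, itself included.

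If $\beta$ is a defect, then $\lambda(x',\beta x')$ is at most the number of points of $R(x')$ moved by $\beta$. By (i), the mean of this number over a fiber is $\ll\alpha\ell b$. Consequently:
\begin{enumerate}
\item[(iv)] In each fiber, the number of $x'$ for which $\beta x'$ is not a neighbor of $x'$ is $\ll\sqrt\alpha\,b'$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:Delta}
\Delta\ll\sqrt\alpha\,\ell b' .
\end{equation}

Suppose first that some defect $\beta$ carries a connected component of the neighbor graph to a different component. No $x'$ in that component is a neighbor of $\beta x'$. Apply (iv) to the at most $\ell$ fibers moved by $\beta$, and (ii) to the others. The component has $\ll(\sqrt\alpha\,\ell+k)b'$ elements, which gives \eqref{eq:Delta}.

Otherwise $N$ preserves every component. The group $G_x$ is transitive on $R(x)$ and preserves $N_Bx$. So \eqref{eq:half} says that each point of $R(x)$ lies in $R(x')$ for at most half of the $x'\in N_Bx$. Hence some $x'\in N_Bx$ has $\lambda(x,x')\ge r/2$, and there is a path of neighbors from $x$ to $x'$. For each integer $j\ge0$ with $(4j+2)T\le r/2$, this path contains a tuple whose distance from $x$ lies in $[4jT,(4j+1)T]$. This gives at least $r/(16T)$ tuples whose sets of neighbors are disjoint and lie within distance $r/2$ of $x$. Each point of $\Omega$ lies in $rb'/b$ of the sets $R(x'')$, so
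\[
\sum_{x''\in\Omega'}|R(x)\cap R(x'')|=r^2b'/b .
\]
Thus at most $2rb'/b$ tuples lie within distance $r/2$ of $x$. It follows that $\Delta\le32Tb'/b$, which is \eqref{eq:Delta}.

\smallskip
{\it Step 5: the contradiction.}
Let $\beta$ be any defect and $B_1$ any block. By (iv) there is a tuple $x'$ over $B_1$ which is a neighbor of $\beta x'$, and then $|G_{x'}\beta x'|\le\Delta$. Apply Lemma \ref{L:cast} with $\Omega_1=\Omega_2=\Omega'$. Together with (ii), (iii), \eqref{eq:assume} and \eqref{eq:Delta}, it gives
\[
\bar d_\gamma(B_1,\beta B_1)\ll k+\Delta/b'\ll\sqrt\alpha\,\ell .
\]
Steps of this kind connect each orbit of $N$ on $\bar\Omega$. By \eqref{eq:long}, Lemma \ref{L:iso}(b) applies to the $\ell$ blocks moved by $\gamma$, and it gives $\ell\ll1+\sqrt\alpha\,\ell$. Since $\ell\ge1/\alpha$, this is false for small $\alpha$.
\end{proof}

\subsection{Uniform groups}\label{S:uniform}

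In the rest of Section \ref{S:results}, implied constants may depend on $\eps$, and $g$ is sufficiently large in terms of $\eps$. We first show that, for a uniform group, a positive proportion of the factors is already produced by orbitals of small valency.

\begin{lem}\label{L:concentrate}
Suppose that $G$ is $s$-uniform and $\rho(G)\ge\eps g$. Then there is $t\ll s/g$ such that $G$ has $\gg g$ orbitals of valency at most $t$, and such that the group $K$ which they generate has $\rho(K)\gg g$.
\end{lem}

\begin{proof}
Call $\sum_{V\in\VV}m_V$ the {\it mass} of a set $\VV$. Let $\VV_0$ be the set of positive $V$ with $m_V>0$ and $w(V)\le4/\eps$ on which $N$ acts nontrivially. By \eqref{eq:small} and (U2), it has mass at least $\eps g/2-2$.

Join $y$ to $\beta y$ for each $y\in\Omega$ and each defect $\beta$. The components of this graph are the orbits of $N$. Put $M=\lceil32/\eps\rceil$. Let $\Sigma$ be a connected set of $M$ points or, if the orbits are smaller than that, a whole orbit. In the second case $\sum_{y\in \Sigma}u_V(y)=0$ for all $V\in\VV_0$. In the first case we use \eqref{eq:pos1}. Either way, for a subset of $\VV_0$ of mass at least $\eps g/4$, the mean of $u_V$ over $\Sigma$ has squared norm at most $1/2$. For each such $V$, two values of $u_V$ on $\Sigma$ are at distance at least $1/4$. So some edge of a fixed spanning tree of $\Sigma$ has length at least $1/(4M)$ under $u_V$. Hence there are a point $y$, a defect $\beta$, and a set $\VV_1\subset\VV_0$ of mass at least $\eps g/(4M)$ with
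\[
\|u_V(y)-u_V(\beta y)\|\ge1/(4M)\qquad(V\in\VV_1).
\]

Let $F$ be the set of points moved by $\beta$. For $S\in\HH(G)$ we have $S(\delta_y-\delta_{\beta y})=(1-\beta)S\delta_y$, and therefore
\[
\|S(\delta_y-\delta_{\beta y})\|^2\le4\sum_{z\in F}|S(z,y)|^2 .
\]
Sum this over an orthonormal basis of $e_V\HH(G)$ and use \eqref{eq:units}. With $c=1/(64M^2)$ we obtain
\[
\sum_ZP_V(Z)\,\frac{|Z(y)\cap F|}{r_Z}\ge c\,m_V^2\qquad(V\in\VV_1).
\]
Since $\sum_VP_V(Z)=1$, the terms with $r_Z>t$ contribute at most $|F|/t\le s/t$ to all of these sums together. The $V$ for which they contribute more than $cm_V^2/2$ thus have mass at most $2s/(ct)$. Take $t=16Ms/(c\eps g)$. Then
\[
\sum_{r_Z\le t}P_V(Z)\ge cm_V^2/2
\]
for a subset of $\VV_1$ of mass at least $\eps g/(8M)$. Summing over this subset shows that there are $\gg g$ orbitals with $r_Z\le t$. Lemma \ref{L:change}(c) gives $\rho(K)\gg g$.
\end{proof}

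The next lemma depends on the fact that we count rational representations. It shows that the quotient $G/N$ can multiply the number of factors only by a bounded amount.

\begin{lem}\label{L:euclid}
Suppose that $G$ is $s$-uniform for some $s$, that $\rho(G)\ge\eps g$, and that the orbits of $N$ on $\Omega$ have size at most $g/\eps$. Then $\rho(HN)\gg g$.
\end{lem}

\begin{proof}
Take $A$ as in (U1). Put $G'=HA$, $K=HN$ and $N'=A\cap K$. Since $A/N$ is abelian, $N'$ is normal in $G'$. Also $[K:N']\le60$, and $\rho(G')\ge\eps g/60$ by Lemma \ref{L:change}(a). In this proof $V$ denotes an irreducible representation of $G'$.

By Lemma \ref{L:fiber} for $\Omega\to\Omega/N$, the numbers of points moved by the $\gamma_i$ add up to $\ll g$. The same is then true for a set $\mathcal B$ of representatives of the $G'$-conjugacy classes of defects. Hence
\[
\sum_Vm_V\sum_{\beta\in\mathcal B}\rank(\beta-1\mid V)\ll g .
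\]
Combining this with \eqref{eq:small} and (U2), we find a set $\VV$ of positive $V$ with $\sum_{V\in\VV}m_V\gg g$, such that $N$ acts nontrivially on each $V\in\VV$, and such that
\[
w(V)\ll1,\qquad\rank(\beta-1\mid V_\QQ)\ll1\quad\text{for every defect }\beta .
\]

Let $U$ be an irreducible representation of $K$ which occurs in some $V\in\VV$, and let $\theta$ be an irreducible constituent of $U|_{N'}$. Since $V^N=0$, some defect acts nontrivially on $\theta$, and hence on all Galois conjugates of $\theta$. The bound on the rank shows that $w(\theta)\ll1$, and that $\theta$ has multiplicity $\ll1$ in every member of $\VV$. So $U$ has multiplicity $\ll1$ in every member of $\VV$. Also $w(U)\le60w(\theta)\ll1$, because $U_\QQ\subset\Ind_{N'}^K\theta_\QQ$.

Next we show that $\theta$ occurs in $\ll1$ members of $\VV$. Each such member contains an irreducible representation $\xi$ of $A$ lying over $\theta$, and each $\xi$ occurs in at most $60$ members. Moreover $\xi$ has at most $60w(V)\ll1$ Galois conjugates. So there is a positive integer $e\ll1$ such that all these $\xi$ are fixed by all $e$-th powers in the Galois group $(\ZZ/|G|\ZZ)^\times$. Fix one of them, $\xi_0$. As $A/N'$ is abelian, the others have the form $\xi_0\otimes\chi$ for characters $\chi$ of $A/N'$. Let $\Xi$ be the group of these characters, modulo the ones which fix $\xi_0$. If $\xi_0\otimes\chi$ is one of our representations, then the order of $\chi$ in $\Xi$ divides $|G|$, and it divides $a^e-1$ for every $a$ prime to $|G|$. This bounds the order in terms of $e$. Since $\Xi$ is abelian and generated by two elements, there are $\ll1$ possibilities.

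It follows that $\Ind_K^{G'}U$ has $\ll1$ summands in $\VV$. Therefore $g\ll\sum_{V\in\VV}m_V\ll\sum m_U$, where the last sum is over the $U$ which occur in members of $\VV$. These $U$ are positive and have $w(U)\ll1$, so $\rho(K)\gg g$.
\end{proof}

\begin{prop}\label{P:uniform}
If $G$ is $s$-uniform and $\rho(G)\ge\eps g$, then there is a group $K$ between $H$ and $G$ with $\deg K\ll s+g$ and $\rho(K)\gg g$.
\end{prop}

\begin{proof}
By (U2), $N$ acts nontrivially on $\Omega$. We may assume that $s$ is the exact number of points moved by one of the $\gamma_i$. Take $t$ and $K$ from Lemma \ref{L:concentrate}. If $\deg K\le2s$ we are done. Otherwise apply \eqref{eq:d} and Lemma \ref{L:iso}(b) to a block of $K$. This gives $s\ll g+t\ll g+s/g$, so $s\ll g$ and $t\ll1$.

Replace $G$ by $K$. Now $G$ is generated by its orbitals of valency at most $t$, there are $\gg g$ of these, and $\rho(G)\gg g$. If $n\ll g$ we are done. By Corollary \ref{C:generated} we may therefore assume that the new $G$ is $s$-uniform, for a new $s\ll g$, and that $n\ge2s$. Since $\deg HN$ is the size of an orbit of $N$, Lemma \ref{L:euclid} reduces us to showing that these orbits have size $\ll g$.

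Fix $y\in\Omega$. The orbitals of valency at most $t$ form a connected graph of degree $\gg g$. In this graph, the ball of radius $3j+1$ about $y$ is either all of $\Omega$ or contains $j$ disjoint neighborhoods. So some ball $\Sigma$ about $y$, of radius $j\ll1$, has at least $2s$ points. For $z\in\Sigma$ we have $|G_zy|\le t^j$.

Choose defects $\beta_1,\dots,\beta_a$ such that $\beta_1y,\dots,\beta_ay$ are the distinct images of $y$ under defects. Each $\beta_i$ fixes at least half of $\Sigma$, so some $z\in\Sigma$ is fixed by at least half of the $\beta_i$. Hence $a\le2t^j\ll1$.

Finally, consider the $G$-invariant graph which joins each point to its images under defects, and let $z\in Ny$ with $z\ne y$. Some neighbor $\beta_iy$ of $y$ is closer to $z$ than $y$ is. Since $\beta_i$ is an automorphism of the graph, it must move $z$. Thus $|Ny|\le1+as\ll g$.
\end{proof}

\subsection{Proof of the main theorem}\label{S:proof}

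We first treat covers whose degree is proportional to the genus.

\begin{prop}\label{P:proportional}
If $n\le g/\eps$ and $g$ is sufficiently large in terms of $\eps$, then $\rho(G)<\eps g$.
\end{prop}

\begin{proof}
Suppose that $\rho(G)\ge\eps g$. Over the irreducible summands $W$ of $\QQ^\Omega$, the dimensions add up to $n$ and the numbers $h(W)$ add up to $2g$. So $\gg g$ summands have $\dim W\ll1$ and $h(W)\ll1$. Each occurs with multiplicity at most $\dim W$. Hence there is a set $\mathcal W$ of $\gg g$ pairwise non-isomorphic summands with these properties.

Let $I(W)$ be the set of $i$ such that $\sigma_i$ acts nontrivially on $W$. By \eqref{eq:h}, $g_0\ll1$ and $|I(W)|\ll1$ for $W\in\mathcal W$. The members of $\mathcal W$ with a given set $I(W)$ are representations of one group with $\ll1$ generators. Since $\mathrm{GL}_d(\QQ)$ has finitely many conjugacy classes of finite subgroups, there are $\ll1$ of them. So if $I$ is the union of the sets $I(W)$, then $g\ll(1+|I|)^C$ for some $C\ll1$.

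We can choose $W_1,\dots,W_l\in\mathcal W$ with $l\gg|I|$, such that each $I(W_j)$ contains an index $i$ which lies in none of the earlier sets. Choose nonzero vectors $v_j\in W_j^H$, and let $H_j\supset H$ be the common stabilizer of $v_1,\dots,v_j$. All conjugates of $\sigma_i$ lie in $H_{j-1}$. They do not all fix $v_j$, because the translates of $v_j$ span $W_j$. Thus $H_j\ne H_{j-1}$, and $2^l\le n$. This gives $g\ll(\log g)^C$, which is false for large $g$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose that $\rho(G)\ge\eps g$ with $g$ large. Call a group $K$ between $H$ and $G$ {\it rich} if $\rho(K)\gg g$. We make a bounded number of reductions, so all constants depend only on $\eps$. By Proposition \ref{P:proportional}, it suffices to find a rich group of degree $\ll g$.

Take $D$ from Proposition \ref{P:tower}, and take $C_0$ from Proposition \ref{P:lowdim} with $\eta=\eps/2$. Call $K$ {\it deep} if $\deg K\ge C_0g$. If any of the rich groups below is not deep, we are done. In particular we may assume that $G$ is deep. Let $b$ be the least degree of a deep group, and let $K$ be a deep group of that degree.

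Apply Proposition \ref{P:tower} to $K$. By Proposition \ref{P:lowdim} for $K$, the resulting group has $\rho(G_1)\ge\eps g/2$. Either $\deg G_1\ll b$, or Proposition \ref{P:uniform} applies to $G_1$ with $s\ll b$. In both cases we obtain a rich group $G_2$ of degree $\ll b$, which we may assume is deep.

Let $K_1$ be minimal among the deep subgroups of $G_2$. Then $\deg K_1\ge b$, so $[G_2:K_1]\ll1$, and $K_1$ is rich by Lemma \ref{L:change}(a). Let $K_2$ be a maximal subgroup of $K_1$ containing $H$. It is not deep, so we are done if $\rho(K_2)\ge\rho(K_1)/2$.

Otherwise, Lemma \ref{L:change}(b) shows that $K_1$ has $\gg g$ orbitals which are not orbitals of $K_2$. One of them has valency $\ll b/g$. By the maximality of $K_2$, this orbital and those of $K_2$ generate $K_1$. So $K_1$ is generated by orbitals of valency $\ll g+b/g$. Corollary \ref{C:generated} and Proposition \ref{P:uniform} now give a rich group $K_3$ with
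\[
\deg K_3\ll g+b/g .
\]
If $K_3$ is not deep we are done. If it is deep, then $b\le\deg K_3\ll g+b/g$. Hence $b\ll g$, and $\deg K_3\ll g$ in this case too. This proves the first assertion.

If all factors in \eqref{eq:dec} have dimension at most $d$, then $\rho(G)\ge g/d$, and so $g<g(1/d)$.
\end{proof}

\subsection{Consequences and examples}\label{S:examples}

The case $d=1$ shows that the criterion of \cite[Section 2.2]{pr} can be met in only finitely many genera, both for single curves and for families. The theorem can also be stated without a group.

\begin{cor}\label{C:function}
Let $Y$ be a curve of genus $g\ge g(\eps)$, and let $f:Y\to Y_0$ be any nonconstant map of curves.
\begin{enumerate}
\item[(a)] The subalgebra of $\End(JY)\otimes\QQ$ spanned by the components of $Y\times_{Y_0}Y$ contains fewer than $\eps g$ nonzero orthogonal idempotents.
\item[(b)] If $f$ factors through each of $l$ maps from $Y$ to elliptic curves, and the corresponding differentials on $Y$ are linearly independent, then $l<\eps g$.
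\end{enumerate}
\end{cor}

\begin{proof}
Let $X\to Y_0$ be the Galois closure of $f$, with group $G$, and write $Y=X_H$. The components of the fiber product correspond to the orbitals. So the algebra in (a) is the image of $\HH_\QQ(G)$, and it has at most $\rho(G)$ nonzero orthogonal idempotents.

In (b), the elliptic curves are quotients $X_{K_i}$. Let $M_j\subset\QQ^\Omega$ be the sum of the submodules $\QQ^{G/K_i}$ with $i\le j$. Then $(M_j\otimes H^1(X,\QQ))^G$ is the span of the first cohomology groups of the first $j$ curves, so $h(M_j)=2j$. Each $M_j/M_{j-1}$ therefore has a positive summand, and $l\le\rho(G)$.
\end{proof}

The other main source of examples in \cite{es}, \cite{ps} and \cite{auf} is the action of Hecke operators on modular curves. For non-arithmetic groups, the same construction falls under our theorem.

\begin{cor}
Let $\Gamma$ be a non-arithmetic lattice in $\mathrm{PSL}_2(\mathbb R)$, and let $Y$ be the compactified quotient of the upper half plane by $\Gamma$. If the Hecke correspondences coming from the commensurator of $\Gamma$ decompose $JY$ into factors of dimension at most $d$, then $Y$ has genus less than $g(1/d)$.
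\end{cor}

\begin{proof}
By a theorem of Margulis \cite[Chapter IX]{mar}, a non-arithmetic lattice has finite index in its commensurator. Apply Corollary \ref{C:function}(a) to the map from $Y$ to the compactified quotient by the commensurator.
\end{proof}

Two examples show the limits of the statement.

\begin{example}
The theorem bounds the genus but not the group. For each $n\ge3$ there is a cover $Y\to E$ of an elliptic curve, of degree $n$, with two simple branch points and monodromy group $S_n$. Here $g=2$, and $\QQ^\Omega$ is the sum of the trivial and the standard representations. By \eqref{eq:h} both have $h=2$. So \eqref{eq:dec} is a complete decomposition of $JY$, although the Galois closure $X$ has genus $1+n!/2$.
\end{example}

\begin{example}
The bound $o(g)$ cannot be replaced by $g^{1-c}$ for any $c>0$. Let $G=(\ZZ/2\ZZ)^k$ act with quotient $\PP^1$ and $k+1$ branch points, and let $H$ be trivial. Then $g=1+2^{k-2}(k-3)$. The characters of $G$ correspond to the sets of branch points of even size, and a character is positive when its set has at least four elements. Thus $\rho(G)=2^k-1-\binom{k+1}2$, which is asymptotic to $4g/\log_2g$.
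\end{example}

\section{Complications}\label{S:complications}

As noted in \cite[Section 4]{pr}, the factors $B_W$ need not be simple. They can split through complex multiplication, through the Hecke operators of an arithmetic group, or at special values of the moduli. Our argument uses only the topology of the cover and says nothing about such splittings, so Questions 1 and 2 remain open. What it shows is that, in any sequence of completely decomposable Jacobians of growing genus, no choice of covering map can account for a positive proportion of the factors.

All the constants in the proof are effective, but we have not computed $g(1)$. The argument would give a value far beyond the range of the known examples. We also do not know whether $g/\log g$ is the true maximal order of $\rho(G)$.

Finally, the absence of wild ramification is essential. In characteristic $2$, with $q$ a power of $2$, the curve $(x^q+x)(y^q+y)=1$ has genus $(q-1)^2$, and the translations by $\mathbb F_q^2$ decompose its Jacobian into elliptic curves. So the theorem is false in that setting, even for trivial $H$.

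\begin{thebibliography}{99}

\bibitem{auf} R. Auffarth, \emph{A completely decomposable modular Jacobian of dimension $1777$}, arXiv:2611.16963.

\bibitem{babai} L. Babai, \emph{On the order of uniprimitive permutation groups}, Ann. of Math. (2) \textbf{113} (1981), 553--568.

\bibitem{cr} A. Carocca and R. E. Rodr\'iguez, \emph{Jacobians with group actions and rational idempotents}, J. Algebra \textbf{306} (2006), 322--343.

\bibitem{chen} J. Chen, \emph{On the Coleman--Oort conjecture}, arXiv:2612.29287.

\bibitem{clz} K. Chen, X. Lu and K. Zuo, \emph{On a question of Ekedahl and Serre}, arXiv:1703.10377.

\bibitem{es} T. Ekedahl and J.-P. Serre, \emph{Exemples de courbes alg\'ebriques \`a jacobienne compl\`etement d\'ecomposable}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{317} (1993), 509--513.

\bibitem{ehr} N. D. Elkies, E. W. Howe and C. Ritzenthaler, \emph{Genus bounds for curves with fixed Frobenius eigenvalues}, arXiv:1006.0822.

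\bibitem{ell} J. S. Ellenberg, \emph{Endomorphism algebras of Jacobians}, Adv. Math. \textbf{162} (2001), 243--271.

\bibitem{gt} R. M. Guralnick and J. G. Thompson, \emph{Finite groups of genus zero}, J. Algebra \textbf{131} (1990), 303--341.

\bibitem{kr} E. Kani and M. Rosen, \emph{Idempotent relations and factors of Jacobians}, Math. Ann. \textbf{284} (1989), 307--327.

\bibitem{lr} H. Lange and S. Recillas, \emph{Abelian varieties with group action}, J. Reine Angew. Math. \textbf{575} (2004), 135--155.

\bibitem{mar} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{mo} B. Moonen and F. Oort, \emph{The Torelli locus and special subvarieties}, Handbook of moduli, Vol. II, International Press, 2013, 549--594.

\bibitem{mum} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. \textbf{87} (1965), 1007--1016.

\bibitem{nz} D. Neftin and M. E. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus}, preprint, 2024.

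\bibitem{pr} J. Paulhus and A. M. Rojas, \emph{Completely decomposable Jacobian varieties in new genera}, arXiv:1603.00331.

\bibitem{ps} J. Paulhus and A. V. Sutherland, \emph{Completely decomposable modular Jacobians}, arXiv:2502.16007.

\bibitem{serre} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10} (1997), 75--102.

\bibitem{sti} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.

\end{thebibliography}

\end{document}
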